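\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\MM}{\mathbb M}
\newcommand{\OO}{\mathcal O}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Ground state and spectral gap of the particle number preserving Bogoliubov Hamiltonian in an arbitrary box}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the particle number preserving Bogoliubov Hamiltonian of $N$ bosons in a periodic box, for a bounded potential of positive type. If $N$ exceeds a numerical constant, the ground state is nondegenerate and is given by a convergent Feshbach-Schur expansion. We determine its energy up to a relative error $\OO(N^{-1})$ and the spectral gap up to a relative error $\OO(N^{-1/12})$, uniformly in the potential, the volume and the dimension. In the thermodynamic limit the gap tends to an explicit positive number, at every density. Pizzo's construction at fixed density covers three modes, a strong potential, $d\ge3$ and large density. For a fixed box we also expand the ground state in the bare operators, both for this Hamiltonian and for the complete one, without ultraviolet cutoff. The series converges geometrically, uniformly in large $N$.
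\end{abstract}

\noindent{\bf Summary of contents}
\begin{itemize}
\item Sections \ref{intro} and \ref{ham} review earlier work and introduce the model and the notation.
\item Section \ref{results} describes the flow in the occupation numbers and states the results.
\item Section \ref{construction} contains the analysis of the ground state energy and of the gap.
\item Section \ref{expansions} treats the expansions of the ground state.
\item Two computations are postponed to the Appendix, Section \ref{appendix}.
\end{itemize}

\section{Introduction: the Bose gas in a box}\label{intro}

Consider $N$ spinless bosons in a periodic box of side $L$ in dimension $d\ge1$. The coupling constant is $1/\rho$, where $\rho=N/L^d$.

For a fixed box and $N\to\infty$, Bogoliubov's prediction of the low energy spectrum was proven by Seiringer \cite{Se} and, in greater generality, by Lewin, Nam, Serfaty and Solovej \cite{LNSS}. Bo\ss mann, Petrat and Seiringer \cite{BPS} expanded the eigenvalues and eigenvectors to every order in $N^{-1/2}$. These are asymptotic expansions, which do not give convergence at fixed $N$; see \cite{BLMP}. Derezi\'nski and Napi\'orkowski \cite{DN} let the box grow, but their lower bounds require $N\gtrsim L^{2d+2}$, hence a diverging density.

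Pizzo \cite{Pi1} introduced a flow of Feshbach-Schur maps \cite{BFS} in the occupation numbers. He applied it to the particle number preserving Bogoliubov Hamiltonian in which only the modes $0,\pm j_*$ interact. He assumes that $\epsilon=k_{j_*}^2/\phi_{j_*}$ is small and that $N\epsilon^{3/2}$ is large. At fixed density and for large boxes, this means $d\ge3$, with $\rho$ large if $d=3$. He constructs and expands the ground state, and bounds the gap from below by a fraction, at most one half, of $\Delta_0=(2\pi/L)^2$. In a fixed box he approximates the energy up to $\OO(N^{-\beta})$ for every $\beta<1$. The sequels \cite{Pi2,Pi3} treat finitely many strongly interacting modes, and then the complete Hamiltonian, in a fixed box only.

With all modes interacting, the thermodynamic functions of Bogoliubov's truncated Hamiltonian and of its superstable version were studied by Angelescu, Verbeure and Zagrebnov \cite{AVZ} and by Adams and Bru \cite{AB}; see also \cite{ZB}. They use quadratic approximating Hamiltonians with self-consistent parameters. Variational calculations with paired states give dispersion laws with a gap \cite{GA,CDZ,Et}. Our self-consistency equations are of this known type. What is proven here is that they determine the gap of the $N$-particle operator itself, which is not visible in the energy per unit volume or in variational upper bounds.

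We use the following class of potentials. It involves no ultraviolet cutoff and no relation between potential and kinetic energy.

\begin{definition}\label{pot}
A potential is a family of Fourier components $\phi_j=\phi_{-j}\ge0$, $j\in\mathbb Z^d\setminus\{0\}$, with $0<\Phi:=\sum_j\phi_j<\infty$. It may depend on $L$ and $N$.
\end{definition}

\section{The Hamiltonians $H$ and $H^{Bog}$}\label{ham}

Let $k_j=2\pi j/L$ and $n_j=a_j^*a_j$. Sums and minima over $j$ always run over $\mathbb Z^d\setminus\{0\}$. Put
\[
g_j=\frac{\phi_j}N,\qquad \N=\sum_jn_j,\qquad \T=\sum_jk_j^2n_j,\qquad D=\sum_jg_jn_j .
\]
On the $N$-particle space $\mathcal F^N$, the complete Hamiltonian, without the constant due to $\phi_0$, is
\[
H=\T+\sum_{l<l'}\sum_jg_j\exp\big(ik_j\cdot(x_l-x_{l'})\big).
\]
Dropping the terms that are cubic or quartic in the nonzero modes leaves
\begin{equation}\label{HBog}
H^{Bog}=H^0+W+W^*,\qquad H^0=\T+n_0D,\qquad W=\frac12\sum_jg_j\,a_0^*a_0^*a_ja_{-j}.
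\end{equation}
Both operators are bounded perturbations of $\T$ and have compact resolvent. The three-modes Hamiltonian of \cite{Pi1} is the case $\phi_j=0$ for $j\ne\pm j_*$.

The operator $H^{Bog}$ commutes with every $n_j-n_{-j}$. A vector annihilated by all these differences is called \emph{paired}. We write $z_*$ for the lowest eigenvalue of $H^{Bog}$, and $z_j$ for its lowest eigenvalue on the subspace $n_j\ne n_{-j}$.

\medskip\noindent{\bf Notation}
\begin{enumerate}
\item $\eta$ is the normalized state with all particles in the zero mode.
\item $\mathcal F_+$ is the Fock space of the nonzero modes. Since $n_0=N-\N$, we identify $\mathcal F^N$ with the subspace $\N\le N$ of $\mathcal F_+$. Supports and matrix elements refer to the occupation number basis.
\item $\av X$ means $\langle\varphi,X\varphi\rangle$ for the vector $\varphi$ under consideration. This vector lies in the form domain of $\T$ and need not be normalized.
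\item $C,c>0$, $N_0$ and the constants in $\OO(\cdot)$ are numerical. They do not depend on $N$, $L$, $d$ or the potential.
\item $w(x)=1+x-\sqrt{x^2+2x}$ is the solution in $(0,1)$ of $(1-w)^2=2xw$, for $x>0$. We set $w(\infty)=0$.
\end{enumerate}

\section{The flow in the occupation numbers and the main results}\label{results}

\subsection{Outline of the Feshbach-Schur flow}

We use the flow of \cite{Pi1}, with all interacting modes counted together. Let $\N_\phi=\sum_{j:\phi_j>0}n_j$. For $0\le p\le P=\lceil N/2\rceil$, let $Q_p$ project onto $\N_\phi\in\{2p-1,2p\}$. Then $W^*$ maps the range of $Q_p$ into that of $Q_{p+1}$. Let $R_p(z)$ be the inverse of $H^0-z$ on the range of $Q_p$, extended by zero. Eliminating the levels $P,P-1,\dots,1$ leads formally to $G_{P+1}=0$ and
\begin{equation}\label{flow}
G_p(z)=R_p(z)\sum_{l=0}^\infty\big[W\,G_{p+1}(z)\,W^*R_p(z)\big]^l,\qquad
F(z)=-z-\langle\eta,WG_1(z)W^*\eta\rangle .
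\end{equation}
The expected ground state is
\begin{equation}\label{gs}
\psi=\sum_{p=0}^P\psi_p,\qquad\psi_0=\eta,\qquad\psi_p=-G_p(z_*)W^*\psi_{p-1}.
\end{equation}
Let $z_\perp$ be the lowest eigenvalue of the compression of $H^{Bog}$ to $\eta^\perp$. Thus $(-\infty,z_\perp)$ is the largest half-line on which the Feshbach-Schur map onto $\eta$ exists.

\subsection{Statement of the results}

\begin{definition}\label{scdef}
For $s\ge1$ and $\mu>0$ such that all $e_j:=k_j^2+\mu-g_j/2$ are positive, put
\[
w_j=w\Big(\frac{e_j}{sg_j}\Big),\qquad\nu_j=\frac{w_j^2}{1-w_j^2},\qquad\omega_j=\sqrt{e_j(e_j+2sg_j)} .
\]
The pair $(s,\mu)$ is self-consistent if
\begin{equation}\label{sc}
\mu=\sum_jg_j\frac{w_j}{1+w_j},\qquad s+\sum_j\nu_j=N+\frac12 .
\end{equation}
In that case we set $E=\sum_je_j\nu_j-\mu(N+\frac12)$ and $\omega=\min_j\omega_j$.
\end{definition}

Lemma \ref{param} shows that such a pair exists, and that
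\[
s\ge\tfrac23N-C\sqrt N,\qquad \tfrac12N\mu\le-E\le(N+\tfrac12)\mu,\qquad\omega\ge\Delta_0+\mu .
\]

\begin{theorem}\label{main}
There is a numerical constant $N_0$ such that the following holds for all $N\ge N_0$, $d\ge1$, $L>0$, every potential and every self-consistent pair.

\noindent a) The eigenvalue $z_*$ is nondegenerate, and $|z_*-E|\le2\mu\le4|E|/N$. The normalized ground state satisfies $\av{(n_0-s)^2}\le CN$.

\noindent b) The spectral gap above $z_*$ equals
\[
\big(1+\OO(N^{-1/12})\big)\,\omega .
\]
Moreover, $z_j-z_*=(1+\OO(N^{-1/12}))\,\omega_j$ whenever $\omega_j\le N^{1/12}\omega$.

\noindent c) We have $z_*<z_\perp$. For $z<z_\perp$ all the series in \eqref{flow} converge in norm. The only zero of $F$ in this range is $z_*$, and \eqref{gs} is the ground state.
\end{theorem}

\begin{corollary}[Thermodynamic limit]\label{thermo}
Let $\phi_j=\hat v(k_j)$, where $\hat v\ge0$ is even, continuous and not identically zero, and $(1+|k|)^{d+1}\hat v(k)$ is bounded. Let $L\to\infty$ with $N/L^d\to\rho\in(0,\infty)$. The equations
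\begin{equation}\label{sclim}
m=\frac1\rho\int\frac{\hat v\,w}{1+w}\,\frac{dk}{(2\pi)^d},\qquad
\sigma+\frac1\rho\int\frac{w^2}{1-w^2}\,\frac{dk}{(2\pi)^d}=1,\qquad w=w\Big(\frac{k^2+m}{\sigma\hat v(k)}\Big),
\end{equation}
have exactly one solution with $\sigma,m>0$. The condensate fraction of the ground state tends to $\sigma\ge2/3$. The spectral gap of $H^{Bog}$ tends to
\[
\min_{k\in\mathbb R^d}\sqrt{(k^2+m)\big(k^2+m+2\sigma\hat v(k)\big)}\ \ge\ m>0 .
\]
\end{corollary}

\begin{corollary}[Three modes]\label{three}
Suppose that only $\phi:=\phi_{\pm j_*}$ is nonzero. Put $\epsilon=k_{j_*}^2/\phi$, $\kappa=\epsilon+\frac1{2N}$ and $\Delta_*=\min_{j\ne\pm j_*}k_j^2$. For all $N\ge N_0$ and all $\epsilon>0$,
\[
z_*=-\phi\,w(\kappa)\big(1+\OO(N^{-1})\big),\qquad\|\psi_p\|\le\sqrt{p+1}\,|z_*/\phi|^p ,
\]
and the spectral gap equals
\[
\big(1+\OO(N^{-1/12})\big)\min\Big\{\phi\sqrt{\kappa^2+2\kappa}\,,\ \Delta_*+\frac{2\phi}N\,\frac{w(\kappa)}{1+w(\kappa)}\Big\}.
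\]
For $\kappa\le1$, the distance from the Bogoliubov energy $E^{Bog}_{j_*}=-\phi\,w(\epsilon)$ is
\begin{equation}\label{dist}
z_*-E^{Bog}_{j_*}=\phi\Big(\sqrt{2\epsilon+1/N}-\sqrt{2\epsilon}\Big)\big(1+\OO(\sqrt\kappa)\big).
\end{equation}
\end{corollary}

The expansion \eqref{gs} contains $z_*$. In a fixed box we can dispense with it, and also treat $H$. Let $H^\#$ be $H^{Bog}$ or $H$, and let $U=H^\#-\T$. The Rayleigh-Schr\"odinger coefficients are $\psi^{(0)}=\eta$ and
\[
z^{(n)}=\langle\eta,U\psi^{(n-1)}\rangle,\qquad
\psi^{(n)}=\frac{1-|\eta\rangle\langle\eta|}{\T}\Big(\sum_{l=1}^{n-1}z^{(l)}\psi^{(n-l)}-U\psi^{(n-1)}\Big).
\]
Put $\lambda_0=\min_jk_j^2/(2\phi_j)$ for $H^{Bog}$, and $\lambda_0=\Delta_0/(2\Phi)$ for $H$. Define
\begin{equation}\label{xi}
x_0=w(2\lambda_0)<1,\qquad\xi_0=\eta,\qquad\xi_n=x_0^n\sum_{l=1}^n\binom{n+l-1}{n-l}(4\lambda_0)^l\,\psi^{(l)} .
\end{equation}

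\begin{theorem}\label{bare}
Fix the box, the potential and $\vartheta\in(x_0,1)$. There are $N_\vartheta$ and $C_\vartheta$, depending on these data, such that the ground state $\psi^\#$ of $H^\#$, normalized by $\langle\eta,\psi^\#\rangle=1$, satisfies
\[
\Big\|\psi^\#-\sum_{l=0}^n\xi_l\Big\|\le C_\vartheta\,\vartheta^n\qquad\text{for all }N\ge N_\vartheta\text{ and all }n\ge0 .
\]
For $H^{Bog}$ the threshold $x_0$ is optimal: no approximations supported in $\N\le2n$ satisfy such a bound with $\vartheta<x_0$.
\end{theorem}

\subsection{Features of the strategy and role of the assumptions}

\begin{enumerate}
\item The flow converges as soon as $z<z_\perp$, by positivity alone. The work therefore lies in proving a gap. This is done without estimating the individual steps of the flow.
\item We multiply $H^{Bog}-E$ on both sides by a multiple of $(n_0+\frac12)^{-1/2}$. Up to a negligible error, this gives a quadratic Hamiltonian plus a function of two commuting observables; see \eqref{identity}. That function is not small at fixed density. We show that it can lower the gap among paired states from $2\omega$ to about $\omega$ at worst, and that it hardly feels a single unpaired particle.
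\item At fixed $\rho$, $j_*$ and $\phi$, the difference \eqref{dist} has exact order $L^{-1/2}$ for $d=1$ and $L^{1-d}$ for $d\ge2$.
\item The gap in Corollary \ref{thermo} is an effect of the truncation \eqref{HBog} and is not expected for $H$. For $H$ we obtain results in a fixed box only.
\item The values $N<N_0$ are not covered, and the exponent $1/12$ has not been optimized. With many interacting modes, we claim no rate of convergence in \eqref{flow} that is uniform in the volume.
\end{enumerate}

\section{Ground state energy and spectral gap of $H^{Bog}$}\label{construction}

Throughout this section $N\ge N_0$, and $N_0$ is increased finitely many times.

\subsection{The self-consistent quadratic Hamiltonian}

Put
\[
e=\min_je_j,\qquad t_j=e_j-e,\qquad q_j=\frac{1-w_j}{1+w_j},\qquad A_j=\frac{e_j}{(1-w_j)^2},
\]
and $S=\sum_je_jn_j$, $T=\sum_jt_jn_j$. For $X=\sum_jc_jn_j$ we write $\bar X=\sum_jc_j\nu_j$. Thus $\bar S=\bar T+e\bar\N$. Let also
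\[
\theta=\frac{\bar T}{es},\qquad\gamma=\frac2s\sum_je_j\nu_j(1+\nu_j),\qquad\gamma_1=\frac2s\sum_jt_j\nu_j(1+\nu_j).
\]
The definition of $w_j$ and the first equation in \eqref{sc} give
\begin{gather}
sg_j=2A_jw_j,\qquad\omega_j=A_j(1-w_j^2)=\frac{e_j}{q_j}=e_j+sg_j(1-w_j),\qquad e_j\nu_j=\frac s2g_jw_jq_j,\label{id1}\\
\frac s2\sum_jg_jw_j=s\mu-\bar S,\qquad\gamma=\sum_j\frac{g_jw_j}{(1+w_j)^2}.\label{id2}
\end{gather}

\begin{lemma}\label{param}
A self-consistent pair exists. Every such pair satisfies
\begin{equation}\label{basic}
1-w_j\ge(6s)^{-1/2},\qquad\frac\mu2\le\gamma\le\mu,\qquad\frac{2\bar S}s\le\gamma\le e\big(1+\sqrt{6/s}\big).
\end{equation}
Consequently,
\begin{gather*}
\tfrac23N-C\sqrt N\le s\le N+\tfrac12,\qquad\theta+\bar\N/s\le\tfrac12+CN^{-1/2},\qquad\tfrac12N\mu\le-E\le(N+\tfrac12)\mu,\\
\mu\le3e\le3\omega,\qquad A_j\le6se_j,\qquad\nu_j\le C\sqrt N,\qquad k_j^2+\mu\le\omega_j\le C\sqrt N\,e_j .
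\end{gather*}
\end{lemma}
\begin{proof} See Section \ref{app1}. \end{proof}

On $\mathcal F_+$ define $B_j=a_j+w_ja_{-j}^*$ and $\Pi=\frac s2\sum_jg_j(a_ja_{-j}+a_j^*a_{-j}^*)$. By \eqref{id1} and \eqref{id2},
\begin{equation}\label{quad}
\HH:=\sum_jA_jB_j^*B_j=S-\bar S+sD+\Pi+s\mu .
\end{equation}
The operators $b_j=(1-w_j^2)^{-1/2}B_j$ arise from the $a_j$ by a unitary Bogoliubov transformation. We have $\HH=\sum_j\omega_jb_j^*b_j$ and $b_j^*b_j-b_{-j}^*b_{-j}=n_j-n_{-j}$. Let $\Omega_w$ be their normalized vacuum. In this state $\N$ has mean $\bar\N$ and variance $2\sum_j\nu_j(1+\nu_j)$. Error terms will be controlled by
\[
Y=\sum_jA_jn_j+s\mu .
\]

\begin{lemma}\label{fock}
a) Let $X=\sum_jc_jn_j$ with $0\le c_j=c_{-j}\le e_j$. Then
\begin{equation}\label{F1}
\big|\av X^{1/2}-\bar X^{1/2}\|\varphi\|\big|\le\av\HH^{1/2}.
\end{equation}
In particular $X\le2\bar X+2\HH$, and
\begin{equation}\label{F2}
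|\av{X-\bar X}|\le2\bar X^{1/2}\|\varphi\|\av\HH^{1/2}+\av\HH .
\end{equation}
The modes with $c_j=0$ may be omitted from $\HH$ in these bounds.

\noindent b) $Y\le CN(S+\mu)$ and $Y\le CN^{3/2}(\HH+\mu)$.

\noindent c) If the matrix elements of $Z$ are bounded in modulus by those of $\Pi$, then $|\av Z|\le2\av Y$.

\noindent d) For a bounded Lipschitz function $G$,
\[
\|\HH^{1/2}G(\N)\varphi\|\le\|G\|_\infty\av\HH^{1/2}+2\,\mathrm{Lip}(G)\av Y^{1/2}.
\]
\end{lemma}
\begin{proof}
a) We have $a_j=(1+\nu_j)(B_j-w_jB_{-j}^*)$ and $[B_j,B_j^*]=1-w_j^2$. Hence
\[
\big|\|a_j\varphi\|-\nu_j^{1/2}\|\varphi\|\big|\le(1+\nu_j)\big(\|B_j\varphi\|+w_j\|B_{-j}\varphi\|\big).
\]
Multiply by $c_j^{1/2}$, take $\ell^2$ norms, and use $c_j(1+\nu_j)^2(1+w_j)^2\le A_j$.

b) The first bound follows from $A_j\le6se_j$. For the second, apply a) with $c_j=A_j/(6s)$, and note that
$\sum_jA_j\nu_j=\frac s2\sum_jg_jw_j/(1-w_j^2)\le\frac s2\sqrt{6s}\,\mu$.

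c) By \eqref{id1} and \eqref{id2}, $\sum_jA_jw_j^2\le s\mu$. Therefore
\[
|\av Z|\le2\sum_jA_jw_j\|a_j\varphi\|\|a_{-j}^*\varphi\|\le\sum_jA_j\av{n_j+w_j^2(n_{-j}+1)}\le2\av Y .
\]

d) Use $\sum_jA_jw_j^2(n_{-j}+1)\le Y$ and
\begin{equation}\label{leib}
B_jG(\N)=G(\N+1)B_j+w_j\big[G(\N-1)-G(\N+1)\big]a_{-j}^* .\qedhere
\end{equation}
\end{proof}

\subsection{Localization in the number of zero-mode particles}

Let
\[
f=\frac{\N-\bar\N}s,\qquad\text{so that}\qquad1-f=\frac{n_0+1/2}s,\qquad\text{and put}\qquad\tau=N^{-1/6}.
\]
Choose $\chi,\bar\chi\ge0$ with $\chi^2+\bar\chi^2=1$ and Lipschitz constants at most $C/\tau$, such that $\chi=1$ on $[-\tau/2,\tau/2]$ and $\chi=0$ outside $[-\tau,\tau]$.

We localize in the occupation numbers, as in \cite{LNSS}. Let $\chi_i$ be at most three real functions of the occupation numbers with $\sum_i\chi_i^2=1$. Suppose that each changes by at most $C/(s\tau)$ when a pair is created. For basis vectors $\alpha,\alpha'$, the matrix element of $H^{Bog}-\sum_i\chi_iH^{Bog}\chi_i$ is $\frac12\sum_i(\chi_i(\alpha)-\chi_i(\alpha'))^2$ times that of $W+W^*$. Lemma \ref{fock}\,c) then gives a numerical constant $C_1$ such that
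\begin{equation}\label{IMS}
H^{Bog}-E\ge\sum_i\chi_i\tilde H\chi_i,\qquad\tilde H:=H^{Bog}-E-C_1N^{-5/3}Y .
\end{equation}

\begin{lemma}\label{far}
On $\mathcal F^N$ we have $H^{Bog}-E\ge\frac13esf^2+2s^{-1/2}S-C\sqrt N\,e$.
\end{lemma}
\begin{proof} See Section \ref{app2}. \end{proof}

If $|f|\ge\tau/2$, then $sf^2\ge cN^{2/3}$. Recall that $Y\le CN(S+\mu)$ and $\omega\le C\sqrt Ne$. Lemma \ref{far} therefore implies
\begin{equation}\label{outer}
\tilde H\ge\tfrac14esf^2\ge cN^{1/6}\omega\qquad\text{on vectors supported in }|f|\ge\tau/2 .
\end{equation}
Near $f=0$ we use the operators
\[
\KK=\HH+f(T-\bar T)+esf^2,\qquad\MM=\HH+esf^2+\mu .
\]

\begin{lemma}\label{near}
Let $\varphi$ be supported in $|f|\le3\tau$, and let $\Psi=(1-f)^{-1/2}\varphi$. Let $\mathcal E$ be any of the three numbers $\av\KK$, $\langle\Psi,(H^{Bog}-E)\Psi\rangle$ and $\langle\Psi,\tilde H\Psi\rangle$. Then
\begin{gather}
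\mathcal E=\av\KK+\OO(\tau)\av\MM,\label{N1}\\
\big|\av{f(T-\bar T)-\gamma_1}\big|\le2\big(\theta\av{esf^2}\av\HH\big)^{1/2}+C\tau\av\MM,\label{N2}\\
\mathcal E\ge\av{\tfrac14\MM-\mu},\qquad\mathcal E\ge\av{(1-\theta-C\tau)\HH+\gamma_1-C\tau\mu}.\label{N3}
\end{gather}
\end{lemma}
\begin{proof}
Let $G$ be $f/\sqrt{1-f}$ or $f-1/s$. On the support of $\varphi$ it agrees with a function of $\N$ that is bounded by $C\tau$ and has Lipschitz constant $C/s$. By Lemma \ref{fock}\,b) and d),
\begin{equation}\label{small}
\|\HH^{1/2}G\varphi\|\le C(\tau+N^{-1/4})\av\MM^{1/2}\le C\tau\av\MM^{1/2}.
\end{equation}

\emph{Proof of \eqref{N1}.} Put $r=(1-f)^{-1}$. Between $n_0=n$ and $n_0=n-2$, the matrix elements of $r^{1/2}(W+W^*)r^{1/2}$ are those of $\Pi$ multiplied by
\[
\sqrt{\frac{n(n-1)}{(n+\frac12)(n-\frac32)}}.
\]
This factor is $1+\OO(N^{-2})$ on the support of $\varphi$. For the diagonal part we have
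\[
rn_0D=sD-\tfrac12rD,\qquad\T-\tfrac12D-E=S-\bar S+\mu s(1-f).
\]
With \eqref{quad} and Lemma \ref{fock}\,c), this gives
\begin{equation}\label{identity}
\langle\Psi,(H^{Bog}-E)\Psi\rangle=\Big\langle\HH+\frac f{1-f}(S-\bar S)\Big\rangle+\OO(N^{-2})\av Y .
\end{equation}
Since $S-\bar S=T-\bar T+esf$, the operator on the right equals
\[
\KK+G(T-\bar T)G+\frac{esf^3}{1-f},\qquad G=\frac f{\sqrt{1-f}} .
\]
The last term contributes $\OO(\tau)\av\MM$. So does the middle one, by \eqref{F2} applied to $G\varphi$, by \eqref{small}, and because $\bar T\|G\varphi\|^2\le C\av{esf^2}$. Finally, $N^{-5/3}Y\le C\tau\MM$ and $\langle\Psi,Y\Psi\rangle\le2\av Y$. This proves \eqref{N1}.

\emph{Proof of \eqref{N2}.} Since $2a_j-B_j=a_j-w_ja_{-j}^*$,
\[
\mathrm{Re}\langle(2a_j-B_j)\varphi,fB_j\varphi\rangle=\big\langle(f-\tfrac1s)n_j-w_j^2(f+\tfrac1s)(n_{-j}+1)\big\rangle .
\]
Multiply by $t_j(1+\nu_j)$ and sum over $j$. With $X=\frac1s\sum_jt_j(1+2\nu_j)n_j$, we obtain
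\begin{equation}\label{cross}
\av{f(T-\bar T)}=\sum_jt_j(1+\nu_j)\Big[2\,\mathrm{Re}\langle fa_j\varphi,B_j\varphi\rangle-\langle B_j\varphi,fB_j\varphi\rangle\Big]+\av{X+\bar T/s}.
\end{equation}
Note that $t_j(1+\nu_j)^2\le A_j$. We estimate the three contributions.
\begin{itemize}
\item By the Schwarz inequality, the first is at most $2\av{(f-\frac1s)^2T}^{1/2}\av\HH^{1/2}$ in modulus. By \eqref{F1}, \eqref{small} and $\bar T\le s\mu$,
\[
\av{(f-\tfrac1s)^2T}^{1/2}\le\bar T^{1/2}\|f\varphi\|+C\tau\av\MM^{1/2}.
\]
Moreover $\bar T\|f\varphi\|^2=\theta\av{esf^2}$.
\item The second is at most $4\tau\av\HH$ in modulus, since $B_j\varphi$ is supported in $|f|\le4\tau$.
\item We have $\bar X+\bar T/s=\gamma_1\le\mu$. The coefficients of $X$ are at most $CN^{-1/2}e_j$. Applying \eqref{F2} to $c\sqrt NX$ gives $|\av{X-\bar X}|\le CN^{-1/4}\av\MM$.
\end{itemize}
This proves \eqref{N2}.

\emph{Proof of \eqref{N3}.} Put $x=\av{esf^2}$ and $y=\av\HH$. For the first bound use $2\sqrt{\theta xy}\le\sqrt\theta\,(x+y)$, together with $\theta\le\frac12+CN^{-1/2}$ and $1-2^{-1/2}>\frac14$. For the second use $2\sqrt{\theta xy}\le(1-C\tau)x+\theta y/(1-C\tau)$.
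\end{proof}

In the situation of Lemma \ref{near} we have $\|\Psi\|=(1+\OO(\tau))\|\varphi\|$. We use this below without comment.

\subsection{Proof of Theorem \ref{main}, parts a) and b)}

\emph{Step 1. The ground state energy.} Take $\varphi=\chi(f)\Omega_w$, which is paired. We have
\[
es\|f\Omega_w\|^2=\gamma-\gamma_1\le Ce,
\]
and hence $1-\|\varphi\|^2\le C/(N\tau^2)$. Lemma \ref{fock}\,b) and d) give $\av\HH\le CN^{-5/3}N^{3/2}\mu=C\tau\mu$. By \eqref{N1} and \eqref{N2},
\begin{equation}\label{upper}
z_*-E\le\gamma+C\sqrt\tau\,\mu\le2\mu .
\end{equation}
Now let $\Psi_*$ be a normalized ground state, and let $\varphi=(1-f)^{1/2}\chi(f)\Psi_*$. By \eqref{IMS}, \eqref{outer} and \eqref{N3},
\[
z_*-E\ge\av{\tfrac14\MM-\mu}+\tfrac14es\|f\bar\chi(f)\Psi_*\|^2\ge\tfrac15es\|f\Psi_*\|^2-2\mu .
\]
Thus $|z_*-E|\le2\mu$ and $s\|f\Psi_*\|^2\le C$. Since $n_0+\frac12-s=-sf$, the bound on $(n_0-s)^2$ follows.

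\medskip
\emph{Step 2. Paired excited states.} On paired vectors orthogonal to $\Omega_w$ we have $\HH\ge2\omega$. The condition $(1-f)^{1/2}\chi(f)\Psi\perp\Omega_w$ is a single linear constraint on $\Psi$. Let $z'$ be the second eigenvalue of $H^{Bog}$ on the paired subspace, counted with multiplicity. The min-max principle, \eqref{IMS}, \eqref{outer} and \eqref{N3} give
\[
z'-E\ge2(1-\theta)\omega+\gamma_1-C\tau\omega .
\]
Since $\gamma_1\ge2\bar T/s=2\theta e$, the bound \eqref{basic} implies
\[
0\le\gamma-\gamma_1\le\big(1-2\theta+\sqrt{6/s}\big)e\le\big(1-2\theta+\sqrt{6/s}\big)\omega .
\]
On subtracting \eqref{upper}, the terms containing $\theta$ cancel, and
\begin{equation}\label{paired}
z'-z_*\ge(1-C\sqrt\tau)\,\omega .
\end{equation}

\medskip
\emph{Step 3. Decoupling one pair of modes.} Fix $j$, and put
\[
h=\frac{n_j+n_{-j}-2\nu_j}s,\qquad f'=f-h .
\]
Let $\HH_j$ be the part of $\HH$ that belongs to the modes $\pm j$. Let $\HH'$ and $T'$ be the parts of $\HH$ and $T$ that belong to the other modes. The operator $\KK'=\HH'+f'(T'-\bar T')+esf'^2$ acts only on the other modes, and
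\begin{equation}\label{dec}
\KK-\HH_j-\KK'=h(T'-\bar T')+t_jsfh+es(2f-h)h .
\end{equation}
Lemma \ref{fock}\,a) and $e_j\nu_j\le\omega_j$ give
\begin{equation}\label{hbound}
e_js|h|\le e_j(n_j+n_{-j}+2\nu_j)\le C(\HH_j+\omega_j).
\end{equation}

Let $\varphi$ be supported in $\{|f|\le3\tau,\ |h|\le\tau\}$. By \eqref{hbound}, the last two terms of \eqref{dec} contribute $\OO(\tau)\av{\HH+\omega_j}$. For the first term, apply \eqref{F2} in each eigenspace of $h$. Since $\bar T\le e_js$, we get
\[
|\av{h(T'-\bar T')}|\le2\av{\bar Th^2}^{1/2}\av{\HH'}^{1/2}+\tau\av{\HH'}\le C\sqrt\tau\,\av{\HH+\omega_j}.
\]
By \eqref{N3} and $\mu\le3\omega_j$, we also have $\av{\KK+4\omega_j}\ge\av{\frac14\MM+\omega_j}$. So all the errors are small relative to $\av{\KK+4\omega_j}$. With $\Psi=(1-f)^{-1/2}\varphi$, this means
\begin{equation}\label{ratio}
\frac{\langle\Psi,(Z+4\omega_j)\Psi\rangle}{\|\Psi\|^2}=\big(1+\OO(\sqrt\tau)\big)\frac{\av{\HH_j+\KK'+4\omega_j}}{\|\varphi\|^2}>0
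\end{equation}
for both $Z=H^{Bog}-E$ and $Z=\tilde H$.

\medskip
\emph{Step 4. Unpaired states.} Let $\beta$ be the infimum of the Rayleigh quotient of $\KK'+4\omega_j$ over vectors $\varphi'$ of the other modes that are supported in $|f'|\le2\tau$.

For upper bounds we insert $\varphi=\chi(h)u_i\otimes\varphi'$ in \eqref{ratio}, for $i=0,1$. Here $u_0$ is the vacuum of $b_{\pm j}$ and $u_1=b_j^*u_0$. Thus $\HH_ju_i=i\omega_ju_i$ and $(n_j-n_{-j})u_i=iu_i$. By \eqref{hbound},
\[
1-\|\chi(h)u_i\|^2\le\frac{C\omega_j}{e_js\tau}\le CN^{-1/3}.
\]
We use \eqref{leib} for the two modes $\pm j$, together with $A_j\le6se_j$ and \eqref{hbound}. This gives
\[
\|\HH_j^{1/2}\chi(h)u_i\|\le(i+CN^{-1/3})\,\omega_j^{1/2}.
\]
The positivity in \eqref{ratio} now shows that $\beta\ge-C\tau\omega_j$. The same formula yields
\begin{equation}\label{up2}
\begin{aligned}
z_*-E+4\omega_j&\le(1+C\sqrt\tau)(\beta+C\tau\omega_j),\\
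z_j-E+4\omega_j&\le(1+C\sqrt\tau)(\beta+\omega_j+C\tau\omega_j).
\end{aligned}
\end{equation}

For lower bounds we use \eqref{IMS} with the functions $\chi(f)\chi(h)$, $\chi(f)\bar\chi(h)$ and $\bar\chi(f)$. They preserve $n_j-n_{-j}$.
\begin{itemize}
\item On the support of the first, \eqref{ratio} applies. Moreover $\HH_j\ge\omega_j$ on the subspace $n_j\ne n_{-j}$.
\item On the support of the second, $e_js|h|\ge cN^{1/3}\omega_j$. Hence $\tilde H\ge cN^{1/3}\omega_j$ there, by \eqref{hbound} and \eqref{N3}.
\item On the support of the third, \eqref{outer} applies.
\end{itemize}
Therefore
\begin{equation}\label{low2}
\begin{aligned}
z_*-E&\ge\min\big\{(1-C\sqrt\tau)\beta-4\omega_j,\ cN^{1/6}\omega\big\},\\
z_j-E&\ge\min\big\{(1-C\sqrt\tau)(\beta+\omega_j)-4\omega_j,\ cN^{1/6}\omega\big\}.
\end{aligned}
\end{equation}
Since $z_*-E\le6\omega$, the first minimum is attained by its first entry. Hence $|\beta|\le C\omega_j$ and $z_*-E+4\omega_j=\beta+\OO(\sqrt\tau)\omega_j$. The second lines of \eqref{up2} and \eqref{low2} now give, for every $j$,
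\begin{equation}\label{unpaired}
\min\big\{(1-C\sqrt\tau)\omega_j,\ cN^{1/6}\omega\big\}\le z_j-z_*\le(1+C\sqrt\tau)\omega_j .
\end{equation}

The orthogonal complement of the paired subspace is a direct sum of invariant subspaces, each contained in $\{n_j\ne n_{-j}\}$ for some $j$. So \eqref{paired} and \eqref{unpaired} show that the ground state is paired and nondegenerate. Since $\sqrt\tau=N^{-1/12}$, they also give b). \qed

\subsection{The thermodynamic limit: proof of Corollary \ref{thermo}}

We have $\mu\le\sum_jg_j$, which stays bounded, and $s\ge N/2$. Choose a ball on which $\hat v$ has a positive lower bound. Then $w_j$ is bounded away from zero for $k_j$ in this ball, and the number of such modes is proportional to $N$. By \eqref{sc}, $\mu$ is bounded away from zero as well.

Consider a subsequence along which $(s/N,\mu)\to(\sigma,m)$. Then $\sigma\ge2/3$ and $m>0$. Since $\max_jg_j\to0$, the sums in \eqref{sc} are Riemann sums whose summands are dominated by a multiple of $\hat v$. So $(\sigma,m)$ solves \eqref{sclim}, and $\omega$ tends to the stated minimum. By Theorem \ref{main}, it remains to prove that \eqref{sclim} has only one solution.

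The function $u(x)=w(x)/(1+w(x))$ is decreasing, while $xu(x)=(1-w)^2/(2+2w)$ is increasing. Let $(\sigma,m)$ and $(a\sigma,m')$ be solutions with $a\ge1$. Let $x(k)$ and $x'(k)$ be the corresponding arguments of $w$. If $m'\ge m$, then $x'\ge x/a$, so $u(x')\le au(x)$, and the first equation gives $m'\le am$. Thus $m'\le am$ in every case, and therefore $x'\le x$. The second equation then forces $a=1$. Hence $m'\le m$, and $m'=m$ by symmetry. \qed

\section{Convergent expansions of the ground state}\label{expansions}

\subsection{Control of the flow: proof of Theorem \ref{main}, part c)}

If $\phi_j=0$, then $n_j$ is conserved, and the ground state has a definite value of $n_j=n_{-j}$. This value is zero. Otherwise, moving the particles from $-j$ to $j$ would produce a second ground state. So the ground state lies in the span of the paired basis vectors that occupy only the zero mode and interacting modes.

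These basis vectors are all connected to $\eta$ through nonzero matrix elements of $W$. After we multiply them by $(-1)^{\N/2}$, the off-diagonal matrix elements are nonpositive. Taking moduli of the coefficients does not raise the energy, so the coefficients of the ground state can be chosen nonnegative. If one of them vanished, the eigenvalue equation would make all its neighbours vanish. Hence they are all positive. In particular the ground state is not orthogonal to $\eta$, and $z_*<z_\perp$.

Let $z<z_\perp$ and $a=z_\perp-z$. For $p\ge1$, let $H_p$ be the compression of $H^{Bog}$ to the range of $\sum_{p'\ge p}Q_{p'}$. Then $H_p-z\ge a$. We show by downward induction that
\[
G_p=Q_p(H_p-z)^{-1}Q_p .
\]
By the induction hypothesis, $\Gamma=Q_pWG_{p+1}W^*Q_p$ is bounded and nonnegative. By the Feshbach-Schur formula, $Q_p(H_p-z)^{-1}Q_p$ is the inverse of $H^0-z-\Gamma$ on the range of $Q_p$. Hence $H^0-z\ge\Gamma+a$ there, and
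\[
\|R_p^{1/2}\,\Gamma\,R_p^{1/2}\|\le\frac{\|\Gamma\|}{\|\Gamma\|+a}<1 .
\]
So the series in \eqref{flow} converges to that inverse, which completes the induction.

On the invariant subspace where the noninteracting nonzero modes are empty, $Q_0=|\eta\rangle\langle\eta|$. Normalize the ground state $\psi$ by $Q_0\psi=\eta$. Projecting the eigenvalue equation onto the levels $p'\ge p$ gives $Q_p\psi=-G_p(z_*)W^*Q_{p-1}\psi$, which is \eqref{gs}. Projecting it onto $\eta$ gives $F(z_*)=0$. There is no other zero, because $F'\le-1$. \qed

\subsection{The three-modes system: proof of Corollary \ref{three}}

\emph{Energy and gap.} We drop the index $j_*$ from $g,w,q,\nu$ and put $x=e_{j_*}/(sg)$. Then $w=w(x)$, $q=\sqrt{x/(x+2)}$ and $q\ge cN^{-1/2}$. The equations \eqref{sc} read
\[
\mu=g(1-q)=gw(1+q),\qquad s=N+\tfrac12-2\nu .
\]
The definition of $e_{j_*}$ becomes $N\kappa=sx+q$. Since $\nu\le1/q$ and $q/x\le1/q$, we find
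\[
\kappa=x\big(1+\OO(1/(Nq))\big).
\]
As $d\log w(x)/d\log x=-\sqrt{x/(x+2)}$, it follows that $w=w(\kappa)(1+\OO(1/N))$. By \eqref{id1},
\[
E=-gw\big(N+\tfrac12+2\nu q\big)=-\phi\,w(\kappa)\big(1+\OO(1/N)\big).
\]
Furthermore, $\omega_{j_*}=sg\sqrt{x^2+2x}=\phi\sqrt{\kappa^2+2\kappa}\,(1+\OO(N^{-1/2}))$, and $\omega_j=k_j^2+\mu$ for the other modes. Theorem \ref{main} now gives the energy and the gap. For \eqref{dist}, integrate $w'(x)=-w(x)/\sqrt{x^2+2x}$ from $\epsilon$ to $\kappa$, and use $1/N\le2\sqrt{2\kappa}\,(\sqrt{2\kappa}-\sqrt{2\epsilon})$.

\emph{Decay of $\psi_p$.} Let $P'=\lfloor N/2\rfloor$. We have $\psi_p=0$ for $p>P'$. Define
\[
\pi_0=1,\qquad\pi_{p+1}=\frac{N-2p}{N-2p-1}\,\pi_p\quad(p<P').
\]
Then $\pi_p\le\prod_{l=1}^p\frac{2l}{2l-1}\le p+1$. Write $\|\psi_p\|=\pi_p^{1/2}u_p$ and $y=-z_*/\phi$. With the signs found above, the eigenvalue equation is $\mathcal Lu=0$, where
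\[
(\mathcal Lu)_p=\big[2p(\epsilon N+N-2p)+Ny\big]u_p-(p+1)(N-2p)u_{p+1}-p(N-2p+1)u_{p-1},
\]
and sequences vanish outside $0\le p\le P'$. The operator $\mathcal L$ is symmetric for the weights $\pi_p$. The equation at $p=0$ gives $y=u_1>0$.

Let $v_p=y^p$. Then $(\mathcal Lv)_p/v_p$ is a polynomial in $p$ of degree at most two, apart from an additional nonnegative term at $p=P'$. Its constant term vanishes, and the coefficient of $p^2$ is $2(y+1/y-2)\ge0$. So $(\mathcal Lv)_p$ changes sign at most once, from negative to positive. Since $\sum_p\pi_pu_p(\mathcal Lv)_p=0$, all tails of this sum are nonnegative. Summation by parts gives, for $p<P'$,
\[
0\le\sum_{l>p}\pi_lu_l(\mathcal Lv)_l=\pi_p(p+1)(N-2p)\,(u_pv_{p+1}-u_{p+1}v_p).
\]
Hence $u_{p+1}\le yu_p$, and $\|\psi_p\|\le\sqrt{p+1}\,y^p$. \qed

\subsection{Expansion in the bare operators: proof of Theorem \ref{bare}}

We continue the ground state of $\T+\lambda U$ to compact subsets of the cut plane $\mathcal C=\mathbb C\setminus(-\infty,-\lambda_0]$, uniformly in $N$. We then apply the classical conformal change of the expansion variable, familiar from \cite{LZ}.

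\medskip
\emph{Step 1. Relative bounds.} We claim that
\begin{equation}\label{rel}
0\le U+\Phi\le\lambda_0^{-1}\T+3\Phi .
\end{equation}
For $H^{Bog}$, inequality \eqref{amgm} below with $y_j=1$ gives $\pm(W+W^*)\le n_0D+\Phi/2$. Since $2n_0D\le\T/\lambda_0$, the claim follows.

For $H$, write $U=\frac1{2N}\sum_j\phi_j(\rho_j^*\rho_j-N)$. Here $\rho_j=d\Gamma(u)$, and $u$ is multiplication by $\exp(ik_j\cdot x)$. Let $\pi$ be the one-particle projection onto the nonzero modes. Then
\[
\rho_j=d\Gamma(\pi u)+d\Gamma((1-\pi)u\pi).
\]
For any contraction $X$, the triangle and Schwarz inequalities give $\|d\Gamma(X\pi)\varphi\|^2\le N\av\N$. Also
\[
\|d\Gamma(\pi u)\varphi\|^2=\|d\Gamma(\bar u\pi)\varphi\|^2+\av{d\Gamma(\bar u\pi u-\pi)}\le N\av{\N+1}.
\]
Thus $\rho_j^*\rho_j\le4N(\N+1)$, and \eqref{rel} follows from $\N\le\T/\Delta_0$.

\medskip
\emph{Step 2. The limit $N\to\infty$.} Extend $U=U_N$ by zero to all of $\mathcal F_+$. This preserves \eqref{rel}. It also preserves the ground state of $\T+U$, whose energy is nonpositive. On every basis vector, $U_N$ converges in norm to
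\[
U_\infty=\sum_j\phi_j\big(n_j+\tfrac12a_ja_{-j}+\tfrac12a_j^*a_{-j}^*\big).
\]
Indeed $\Phi<\infty$, and the cubic and quartic terms carry factors $N^{-1/2}$ and $N^{-1}$.

The operator $J=(\T+3\Phi\lambda_0)^{-1/2}$ is compact. The operators $K_N=J(U_N+\Phi)J$ satisfy $0\le K_N\le1/\lambda_0$ and converge strongly. Therefore
\[
\mathcal R_N(\lambda):=J(1+\lambda K_N)^{-1}J=\big(\T+\lambda U_N+\lambda\Phi+3\Phi\lambda_0\big)^{-1}
\]
is compact and holomorphic in $\mathcal C$. It converges in norm to $\mathcal R_\infty(\lambda)$, locally uniformly in $\lambda$. The same formula defines $H_\infty(\lambda)=\T+\lambda U_\infty$, and $H_\infty(\lambda)^*=H_\infty(\bar\lambda)$.

\medskip
\emph{Step 3. A simple eigenvalue of $H_\infty(\lambda)$.} For $\lambda\in\mathcal C$ put
\[
\varpi_j=|k_j|\sqrt{k_j^2+2\lambda\phi_j},\qquad\zeta_j=\frac{\varpi_j-k_j^2}{\varpi_j+k_j^2},\qquad
\Xi(\lambda)=\exp\Big(-\frac12\sum_j\zeta_ja_j^*a_{-j}^*\Big)\eta .
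\]
Then $\mathrm{Re}\,\varpi_j>0$, $\sup_j|\zeta_j|<1$ and $\sum_jk_j^2|\zeta_j|<\infty$. Let $M=a_{j_1}^*\cdots a_{j_n}^*$. The vectors $M\Xi$ lie in the form domain of $\T$. Their span is dense, because it contains the occupation number basis of the Bogoliubov transformed operators $(1-|\zeta_j|^2)^{-1/2}(a_j+\zeta_ja_{-j}^*)$.

We have $a_{-j}\Xi=-\zeta_ja_j^*\Xi$ and $k_j^2+\lambda\phi_j(1-\zeta_j)=\varpi_j$. Put $z_\infty=-\frac\lambda2\sum_j\phi_j\zeta_j$. Then $H_\infty\Xi=z_\infty\Xi$, and commuting $H_\infty$ through $M$ gives
\begin{equation}\label{tri}
(H_\infty-z_\infty)M\Xi=(\varpi_{j_1}+\dots+\varpi_{j_n})M\Xi+M'\Xi,
\end{equation}
where $M'$ is a polynomial in the creation operators of degree less than $n$.

Suppose that $z_\infty(\lambda)$ is not algebraically simple. The generalized eigenvectors orthogonal to $\Xi(\bar\lambda)$ then form a nonzero, finite-dimensional invariant subspace. It contains an eigenvector $\xi$. Apply \eqref{tri} at $\bar\lambda$ and use $\mathrm{Re}\,\varpi_j>0$. By induction on $n$, $\xi$ is orthogonal to every $M\Xi(\bar\lambda)$, so $\xi=0$. This is a contradiction.

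Hence $z_\infty(\lambda)$ is algebraically simple. Its spectral projection is a nonzero multiple of $|\Xi(\lambda)\rangle\langle\Xi(\bar\lambda)|$, so it has nonzero expectation in $\eta$. For real $\lambda\ge0$, $z_\infty(\lambda)$ is the lowest eigenvalue.

\medskip
\emph{Step 4. Conclusion.} The map $\lambda(x)=4\lambda_0x/(1-x)^2$ sends the unit disc onto $\mathcal C$, and $\lambda(x_0)=1$. Let $R=x_0/\vartheta$, so that $x_0<R<1$.

We apply the stability of simple isolated eigenvalues under norm convergence \cite[Ch.~IV, \S3 and Ch.~VII, \S1]{Ka}, on a compact disc slightly larger than $|x|\le R$. For large $N$, Steps 2 and 3 give an eigenvector $\Xi_N(x)$ of $\mathcal R_N(\lambda(x))$ with $\langle\eta,\Xi_N(x)\rangle=1$. It is holomorphic in $x$ and converges uniformly to $\Xi(\lambda(x))$. For $0\le x\le x_0$ it belongs to the largest eigenvalue of $\mathcal R_N$. Hence $\Xi_N(x_0)=\psi^\#$, and near $x=0$ we have $\Xi_N(x)=\sum_l\lambda(x)^l\psi^{(l)}$.

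For $l\ge1$,
\[
\lambda(x)^l=(4\lambda_0)^l\sum_{n\ge l}\binom{n+l-1}{n-l}x^n .
\]
So $\xi_n$ is the $n$-th term of the Taylor series of $\Xi_N$, evaluated at $x_0$. Cauchy's estimate gives $\|\xi_n\|\le\vartheta^n\sup_{|x|=R}\|\Xi_N(x)\|$, and the supremum is bounded in $N$. This proves the error bound.

For $H^{Bog}$ we have $\max_j\zeta_j=x_0$ at $\lambda=1$. The part of $\Xi(1)$ with $\N>2n$ therefore has norm at least $x_0^{n+1}$. Since $\psi^\#\to\Xi(1)$ as $N\to\infty$, no rate $\vartheta<x_0$ is possible. \qed

\section{Appendix}\label{appendix}

\subsection{Proof of Lemma \ref{param}}\label{app1}

We first derive \eqref{basic} for any $s\ge1$, using only the first equation in \eqref{sc}.

If $w_j\le1/2$, the bound on $1-w_j$ is clear. If $w_j>1/2$, the modes $\pm j$ alone give $\mu\ge2g_j/3$. Then $e_j\ge g_j/6$, and
\[
(1-w_j)^2=\frac{2e_jw_j}{sg_j}\ge\frac1{6s}.
\]
The inequalities $\mu/2\le\gamma\le\mu$ follow from \eqref{id2}, and $2\bar S/s\le\gamma$ follows from the definition of $\gamma$. Choose $l$ with $e_l=e$. Then $\mu\le e+g_l/2$, and
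\[
\gamma=\mu-\sum_j\frac{g_jw_j^2}{(1+w_j)^2}\le e+\frac{g_l}2\big(1-(1-q_l)^2\big)\le e+g_lq_l=e+\frac{2ew_l}{s(1-w_l^2)}\le e\big(1+\sqrt{6/s}\big).
\]
This proves \eqref{basic}. In particular,
\begin{equation}\label{depl}
\theta+\frac{\bar\N}s=\frac{\bar S}{es}\le\frac12\big(1+\sqrt{6/s}\big).
\end{equation}

For existence, fix $s\ge1$ and let $\mu_0=\max\{0,\max_j(g_j/2-k_j^2)\}$. On $(\mu_0,\infty)$ the function
\[
\mu\mapsto\mu-\sum_jg_j\frac{w_j}{1+w_j}
\]
is continuous and increases strictly to $+\infty$. Its limit at $\mu_0$ is negative. This is clear if $\mu_0=0$. If $\mu_0>0$, then $w_{\pm j}\to1$ for a maximizing $j$, and $g_j>\mu_0$. So the function has a unique zero $\mu(s)$.

By strict monotonicity and dominated convergence, $\mu(s)$ and $\bar\N$ are continuous in $s$; here we use $w_j\le sg_j/(2e_j)$. By \eqref{depl}, $s+\bar\N<3$ at $s=1$. Since $s+\bar\N\ge s$, the second equation in \eqref{sc} holds for some $s\in[1,N+\frac12]$.

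The lower bound on $s$ follows from \eqref{depl} and \eqref{sc}. The bounds on $E$ follow from $0\le\bar S\le s\mu/2$. The remaining consequences follow from \eqref{basic} and \eqref{id1}; for $\omega_j\ge k_j^2+\mu$, note that $s(1-w_j)\ge1/2$. \qed

\subsection{Proof of Lemma \ref{far}}\label{app2}

Let $y_j=y_{-j}$ be positive, nondecreasing functions of $n_0$, for the modes with $g_j>0$. On a basis vector with $n_0=n$, the operator $a_0a_0a_j^*a_{-j}^*$ has the matrix element
\[
\sqrt{n(n_j+1)\,y_j(n)}\cdot\sqrt{(n-1)(n_{-j}+1)/y_j(n)} .
\]
We apply $2ab\le a^2+b^2$ to this factorization and use $y_j(n)\ge y_j(n-2)$. This gives
\begin{equation}\label{amgm}
\pm(W+W^*)\le\frac12\sum_jg_j\Big[n_0y_j(n_j+1)+\frac{n_0+1}{y_j}\,n_j\Big].
\end{equation}
Therefore
\begin{equation}\label{lowerc}
H^{Bog}\ge\sum_j(e_j-\mu-d_j)n_j-\frac{n_0}2\sum_jg_jy_j,\qquad d_j=\frac{g_j(1-y_j)}{2y_j}\big(n_0(1-y_j)+1\big),
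\end{equation}
with $d_j=0$ if $g_j=0$.

We choose
\[
\delta=10s^{-1/2},\qquad\tilde f=f-\delta,\qquad x_j=\frac{t_j}{e_j}\tilde f,\qquad y_j=w_j(1-q_jx_j).
\]
By Lemma \ref{param}, $\tilde f$ and $x_j$ lie in $[-1,1)$. So $y_j$ is positive and nondecreasing in $n_0$.

Fix $j$ and drop the index from $x,y,w,q$. With $b=(1-q)x$, we have
\[
1-y=(1-w)(1+b/2)\ge(1-w)/2 .
\]
For $-1\le x<1$, the two factors in $b\,[(1-x)(1+b/4)-1]$ cannot have the same strict sign. This product equals $(1-x)(1+b/2)^2-(1-qx)$, which is therefore nonpositive. Together with \eqref{basic}, this gives
\[
\frac{g_j(1-y)^2}{2y}\le\frac{e_j}{s(1-x)},\qquad
\frac1s\Big(n_0+\frac1{1-y}\Big)\le1-f+2\sqrt{6/s}\le1-\tilde f-\frac\delta2 .
\]
Since $x(\tilde f-x)\ge0$, we also have $(1-\tilde f)/(1-x)\le1-\tilde f+x$. Using $1-x\le2$, we obtain
\[
d_j\le e_j\,\frac{1-\tilde f-\delta/2}{1-x}\le e_j(1-\tilde f+x)-\frac\delta4e_j=e_j-e\tilde f-\frac\delta4e_j .
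\]
The same bound holds when $g_j=0$, because $1-\tilde f-\delta/2>0$.

By \eqref{id1} and \eqref{id2}, $\frac12\sum_jg_jy_j=\mu-(\bar S+\tilde f\bar T)/s$. Thus \eqref{lowerc} becomes
\[
H^{Bog}\ge\frac\delta4S-\mu N+e\tilde f\N+\frac{n_0}s(\bar S+\tilde f\bar T).
\]
Since $\bar T\le\bar S\le es$, replacing $\tilde f$ by $f$ and $n_0/s$ by $1-f$ costs at most $C\sqrt Ne$. Finally, $\N=\bar\N+sf$ and $\bar S=\bar T+e\bar\N$ give
\[
-\mu N+ef\N+(1-f)(\bar S+f\bar T)=E+\frac\mu2+(1-\theta)esf^2 .
\]
As $1-\theta\ge1/3$, the lemma follows. \qed

\end{document}
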